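\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathcal{B}_{\mu}}
\newcommand{\Hz}{\mathbb{H}_{0}}
\newcommand{\EHF}{\mathcal{E}^{\mathrm{HF}}_{N}}
\newcommand{\Ctwo}{\mathcal{C}^{(2)}_{N}}

\title{A short proof of the second order formula for the correlation energy of mean-field fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study $N$ fermions on the three-dimensional unit torus, in the mean-field scaling, with a small interaction of positive type. Hainzl, Porta and Rexze proved that second order perturbation theory gives the correlation energy of this system at leading order in the potential. We give a short, self-contained proof of their theorem. It also removes the additive error term and the decay assumption on the potential. The many-body part rests on the Cauchy-Schwarz inequality and one anticommutator of cubic operators. The only lattice point estimate needed is Gauss' comparison with unit squares.
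\end{abstract}

\section{Introduction}

The simplest approximation for the ground state of a dense Fermi gas is the filled Fermi sea. The energy missed by this approximation is called the \emph{correlation energy}. For the electron gas, its high density asymptotics was predicted by Macke \cite{Macke}, Bohm and Pines \cite{BP}, and Gell-Mann and Brueckner \cite{GB}. A rigorous estimate of its size was obtained by Graf and Solovej \cite{GS}; see \cite{BLPS} for a recent upper bound for dense gases in the thermodynamic limit.

Here we are concerned with the mean-field regime, described by
\begin{equation}\label{eq:HN}
H_{N} = -\eps^{2}\sum_{j=1}^{N}\Delta_{j} + \frac{1}{N}\sum_{i<j} v(x_{i}-x_{j})\;,\qquad \eps\simeq N^{-1/3}\;,
\end{equation}
on the unit torus. Let $\mathcal{C}_{N}$ be the correlation energy of (\ref{eq:HN}), and let $\Ctwo$ be its value in second order perturbation theory, which is of order $\eps$ for regular potentials. For $\hat v\geq 0$ small and rapidly decaying, Hainzl, Porta and Rexze \cite{HPR} proved that
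\begin{equation}\label{eq:HPR}
|\mathcal{C}_{N}-\Ctwo| \leq C\|\hat v\|_{1}|\Ctwo| + C_{\delta}N^{-\frac{9}{16}+\delta}\qquad\text{for all }\delta>0\;.
\end{equation}
The difficulty is uniformity in $N$, since the spectral gap of the free Hamiltonian closes as $N\to\infty$. The proof in \cite{HPR} normal orders a fermionic polynomial of degree eight containing a resolvent, and estimates the contractions case by case. It also uses the lattice point theorems of Heath-Brown \cite{HB} and Huxley \cite{Hux}.

The leading term of $\mathcal{C}_{N}$ was later computed to all orders in $v$, by Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS1,BNPSS2,BPSS} and by Christiansen, Hainzl and Nam \cite{CHN1,CHN2,CHN3}. These works go well beyond (\ref{eq:HPR}), through a considerably longer analysis based on approximate bosonization.

The purpose of this paper is to prove (\ref{eq:HPR}) in an elementary way. We obtain it without the last term, for every filled Fermi ball, and with no condition on the decay of $\hat v$ beyond summability.

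Let us describe the argument and its sources. As in \cite{HPR}, the Hamiltonian is reduced to $\Hz+\mathbb{F}+\mathbb{F}^{*}$, where $\Hz$ is the kinetic energy of the excitations and $\mathbb{F}$ annihilates two particle-hole pairs. The kinetic bound for pair operators and the trial state are also taken from \cite{HPR}. The number of excitations is controlled by the lattice gap, as in \cite{BNPSS2}. Two further steps replace the long parts of \cite{HPR}.

The first concerns the lower bound. We write $\mathbb{F}$ as a sum of products of a linear and a cubic operator, apply Cauchy-Schwarz, and bound the square of the cubic operator by its anticommutator. This device is known. Hastings \cite{Has} used it to show that sums of squares reproduce second order perturbation theory for a fixed Hamiltonian with finitely many modes, and this is the argument closest to ours. Cubic anticommutators go back to Bell \cite{Bell} and Erdahl \cite{Er}. They were used in \cite{CHN2,Chr}, and related completions of squares underlie the lower bounds of \cite{CHN3,GHNS}. Our observation is that, for the model (\ref{eq:HN}), the signs in the anticommutator leave a single error term, and that this term is bounded by $C\|\hat v\|_{1}^{2}\Hz$ uniformly in $N$.

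The second concerns the sum of the inverse energies of the particle-hole pairs with a given momentum. In \cite{HPR,BPSS} it is bounded using Huxley's theorem; see \cite{CHN1} for another proof. We write the number of pairs in a slab as the difference of two translates of one counting function. The two remainders then almost cancel in the sum, and Gauss' estimate is enough.

Section \ref{sec:model} introduces the model and Section \ref{sec:main} contains the theorem, which is proved in Section \ref{sec:proof}. The lattice sum is estimated in Appendix \ref{app:lattice}, and two scalar products are evaluated in Appendix \ref{app:comp}. The proof uses none of the results quoted above.

\section{The model}\label{sec:model}

All momenta range over $2\pi\mathbb{Z}^{3}$, except in Appendix \ref{app:lattice}. Let $\mathcal{F}=\bigoplus_{n}\mathcal{F}^{(n)}$ be the fermionic Fock space over $L^{2}([0,1]^{3})$, and let $a_{k}^{*},a_{k}$ create and annihilate the plane wave $e^{ik\cdot x}$. We assume that $\hat v(p)=\hat v(-p)\geq 0$ and $\|\hat v\|_{1}=\sum_{p}\hat v(p)<\infty$. The operator (\ref{eq:HN}) is the restriction to $\mathcal{F}^{(N)}$ of
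\begin{equation}
\mathcal{H}_{N}=\sum_{k}\eps^{2}|k|^{2}a_{k}^{*}a_{k}+\frac{1}{2N}\sum_{p,k,k'}\hat v(p)\,a_{k+p}^{*}a_{k'-p}^{*}a_{k'}a_{k}\;.
\end{equation}
We denote by $E_{N}$ the bottom of its spectrum on $\mathcal{F}^{(N)}$. As in \cite{HPR}, we fix $\mu$ by $\frac{4\pi}{3}(\mu/4\pi^{2})^{3/2}=1$ and set, for $\eps>0$,
\begin{equation}
\Ball=\{k:\ \eps^{2}|k|^{2}\leq\mu\}\;,\qquad N=|\Ball|\;,\qquad R=\frac{\sqrt{\mu}}{2\pi\eps}\;.
\end{equation}
Counting the lattice points in an inscribed cube gives $N\geq(R/\sqrt3)^{3}$. Hence
\begin{equation}\label{eq:epsN}
\eps^{-1}\leq CN^{1/3}\;.
\end{equation}
Here and below, $C$ denotes universal constants.

Let $\Omega\in\mathcal{F}^{(N)}$ be the \emph{Fermi sea}, the normalized Slater determinant of the plane waves with momenta in $\Ball$. Its energy is the Hartree-Fock energy
\begin{equation}\label{eq:HF}
\EHF=\sum_{k\in\Ball}\eps^{2}|k|^{2}+\frac{N\hat v(0)}{2}-\frac{1}{2N}\sum_{k,k'\in\Ball}\hat v(k-k')\;.
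\end{equation}
The particle-hole pairs of momentum $p$ are labelled by the set $L_{p}$, and have energies $E(k,p)$, where
\begin{equation}
L_{p}=\{k\in\Ball:\ k+p\notin\Ball\}\;,\qquad E(k,p)=\eps^{2}\big(|k+p|^{2}-|k|^{2}\big)\;.
\end{equation}

To describe excitations of the Fermi sea, put $c_{k}=a_{k}^{*}$ for $k\in\Ball$ and $c_{k}=a_{k}$ for $k\notin\Ball$. These operators satisfy the canonical anticommutation relations, so that $\|c_{k}\|\leq1$, and $c_{k}\Omega=0$ for all $k$. We measure energies from the level $\tilde\mu=(2\pi\eps)^{2}(\lfloor R^{2}\rfloor+\frac12)$, and define
\begin{equation}
e(k)=\big|\eps^{2}|k|^{2}-\tilde\mu\big|\;,\qquad \Hz=\sum_{k}e(k)c_{k}^{*}c_{k}\;,\qquad \mathcal{N}=\sum_{k}c_{k}^{*}c_{k}\;.
\end{equation}
Since $|k|^{2}\in(2\pi)^{2}\mathbb{Z}$, we have $k\in\Ball$ if and only if $\eps^{2}|k|^{2}<\tilde\mu$, and
\begin{equation}\label{eq:gap}
e(k)\geq2\pi^{2}\eps^{2}\quad\text{for all }k\;,\qquad E(k,p)=e(k)+e(k+p)\quad\text{for }k\in L_{p}\;.
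\end{equation}
We write $|A|^{2}=A^{*}A$. All vectors are taken in the form domain of $\Hz$.

\section{Main result}\label{sec:main}

\begin{theorem}[Main result]\label{thm:main}
Let $\mathcal{C}_{N}=E_{N}-\EHF$ and
\begin{equation}\label{eq:C2}
\Ctwo=-\frac{1}{2N^{2}}\sum_{p}\sum_{k\in L_{p},\;l\in L_{-p}}\frac{\hat v(p)^{2}-\hat v(p)\hat v(p+k-l)}{E(k,p)+E(l,-p)}\;.
\end{equation}
There are universal constants $v_{0},C>0$ such that, for every $\eps>0$ and every even $\hat v\geq0$ with $\|\hat v\|_{1}\leq v_{0}$,
\begin{equation}\label{eq:main}
(1+C\|\hat v\|_{1})\,\Ctwo\;\leq\;\mathcal{C}_{N}\;\leq\;(1-C\|\hat v\|_{1})\,\Ctwo\;.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The quantity (\ref{eq:C2}) is the one in \cite[Theorem 3.1]{HPR}, because $E(k,p)=|\eps^{2}|k+p|^{2}-\mu|+|\eps^{2}|k|^{2}-\mu|$ on $L_{p}$. That theorem asserts (\ref{eq:main}) up to errors $C_{\delta}N^{-9/16+\delta}$, under the additional assumption $\||p|^{K}\hat v\|_{1}\leq C_{K}$ for a large $K$. It therefore follows from Theorem \ref{thm:main}.
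\item[(ii)] The theorem concerns second order only. It does not give the formula of the random phase approximation, for which we refer to \cite{BNPSS2,BPSS,CHN1,CHN3}.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

At fixed $\eps$, the quantities $E_{N}$, $\EHF$ and $\Ctwo$ depend continuously on $\hat v\in\ell^{1}$. Since the constants in (\ref{eq:main}) are universal, we may assume that $\hat v$ has finite support.

\subsection{Subtracting the Hartree-Fock energy}

For $p\neq0$, define
\begin{equation}
B_{p}=\sum_{k\in L_{p}}a_{k}^{*}a_{k+p}=\sum_{k\in L_{p}}c_{k}c_{k+p}\;,\qquad
\mathcal{N}_{p}=\sum_{k\in L_{p}}\big(c_{k}^{*}c_{k}+c_{k+p}^{*}c_{k+p}\big)\;,
\end{equation}
so that $0\leq\mathcal{N}_{p}\leq\mathcal{N}$. Let $D_{p}$ be the sum of $a_{k}^{*}a_{k+p}$ over all $k$ such that $k$ and $k+p$ lie on the same side of the Fermi surface. Then $D_{p}^{*}=D_{-p}$, and
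\begin{equation}\label{eq:D}
D_{p}=\sum_{k,\,k+p\notin\Ball}c_{k}^{*}c_{k+p}-\sum_{k,\,k+p\in\Ball}c_{k+p}^{*}c_{k}\;.
\end{equation}
The following identity is a rearrangement of the usual correlation Hamiltonian \cite{HPR,BPSS,CHN1}.

\begin{proposition}\label{prp:dec}
On $\mathcal{F}^{(N)}$ we have $\mathcal{H}_{N}=\EHF+\Hz+\mathbb{F}+\mathbb{F}^{*}+\mathbb{Q}$, where
\begin{equation}
\begin{split}
\mathbb{F}&=\frac{1}{2N}\sum_{p\neq0}\hat v(p)B_{p}B_{-p}\;,\\
\mathbb{Q}&=\frac{1}{2N}\sum_{p\neq0}\hat v(p)\Big(|D_{p}+2B_{p}|^{2}-2|B_{p}|^{2}-\mathcal{N}_{p}\Big)\;.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_{p}=\sum_{k}a_{k}^{*}a_{k+p}$. On $\mathcal{F}^{(N)}$ the interaction equals $\frac{1}{2N}\sum_{p}\hat v(p)(|\rho_{p}|^{2}-N)$, with $\rho_{0}=N$. Subtracting $\tilde\mu N$ from both sides, one sees that the kinetic energy equals $\sum_{k\in\Ball}\eps^{2}|k|^{2}+\Hz$. The last sum in (\ref{eq:HF}) is $\sum_{p}\hat v(p)(N-|L_{p}|)$. Therefore
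\begin{equation}\label{eq:dec1}
\mathcal{H}_{N}-\EHF=\Hz+\frac{1}{2N}\sum_{p\neq0}\hat v(p)\big(|\rho_{p}|^{2}-|L_{p}|\big)\;.
\end{equation}
From $[a_{k}^{*}a_{k+p},a_{l+p}^{*}a_{l}]=\delta_{kl}(a_{k}^{*}a_{k}-a_{k+p}^{*}a_{k+p})$ we obtain
\[
[B_{p},D_{p}^{*}]=0\;,\qquad[B_{p},B_{p}^{*}]=|L_{p}|-\mathcal{N}_{p}\;.
\]
Since $\rho_{p}=B_{p}+D_{p}+B_{-p}^{*}$, it follows that
\[
|\rho_{p}|^{2}=|B_{p}+D_{p}|^{2}+|B_{-p}|^{2}+|L_{-p}|-\mathcal{N}_{-p}+\big(D_{-p}^{*}B_{-p}+B_{p}B_{-p}+\mathrm{h.c.}\big)\;.
\]
Insert this in (\ref{eq:dec1}), and change $p$ to $-p$ in the terms that involve only $-p$. The claim follows from $|B+D|^{2}+|B|^{2}+D^{*}B+B^{*}D=|D+2B|^{2}-2|B|^{2}$.
\end{proof}

All the information on the Fermi ball that we need is contained in the next lemma, which is proved in Appendix \ref{app:lattice}.

\begin{lemma}\label{lem:lattice}
There is a universal constant $\kappa$ such that, for all $\eps>0$, $k$ and $p\neq0$,
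\begin{equation}\label{eq:lattice}
\frac{1}{e(k)}\leq\kappa N\;,\qquad\sum_{l\in L_{p}}\frac{1}{E(l,p)}\leq\kappa N\;.
\end{equation}
\end{lemma}

From now on we write $g=\kappa\|\hat v\|_{1}$.

\begin{corollary}\label{cor:kin}
Let $\psi\in\mathcal{F}$ and $h=\langle\psi,\Hz\psi\rangle$. Then, for $p\neq 0$,
\begin{equation}\label{eq:kin}
\langle\psi,\mathcal{N}\psi\rangle\leq\kappa Nh\;,\qquad
\|B_{p}\psi\|^{2}\leq\Big(\sum_{k\in L_{p}}\|c_{k}c_{k+p}\psi\|\Big)^{2}\leq\kappa Nh\;.
\end{equation}
In particular, $\mathbb{Q}\geq-\frac32g\,\Hz$.
\end{corollary}

\begin{proof}
The first bound follows from $e(k)\geq(\kappa N)^{-1}$. The second follows from Cauchy-Schwarz, (\ref{eq:lattice}) and
\[
\sum_{k\in L_{p}}E(k,p)\|c_{k}c_{k+p}\psi\|^{2}\leq\sum_{k\in L_{p}}\Big(e(k)\|c_{k}\psi\|^{2}+e(k+p)\|c_{k+p}\psi\|^{2}\Big)\leq h\;.
\]
To bound $\mathbb{Q}$, drop $|D_{p}+2B_{p}|^{2}$ and use (\ref{eq:kin}).
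\end{proof}

Both bounds in the theorem use the operator obtained from $\mathbb{F}$ by dividing each monomial by its energy:
\begin{equation}\label{eq:T}
\mathbb{T}=\frac{1}{2N}\sum_{p\neq0}\hat v(p)\sum_{k\in L_{p},\;l\in L_{-p}}\frac{c_{k}c_{k+p}c_{l}c_{l-p}}{E(k,p)+E(l,-p)}\;,\qquad\phi=\mathbb{T}^{*}\Omega\;.
\end{equation}
The vector $\phi$ belongs to $\mathcal{F}^{(N)}$, and it satisfies $\mathcal{N}\phi=4\phi$ and $\Hz\phi=\mathbb{F}^{*}\Omega$. The direct computation in Appendix \ref{app:comp} gives
\begin{equation}\label{eq:phi}
\mathcal{E}_{2}:=\langle\phi,\Hz\phi\rangle=-\Ctwo\;,\qquad\|\phi\|\leq g\;.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}: lower bound}

The main estimate is the following. Note that the first term on its right-hand side has coefficient one.

\begin{proposition}\label{prp:F}
Let $\psi\in\mathcal{F}$, $\|\psi\|=1$ and $h=\langle\psi,\Hz\psi\rangle$. Then
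\begin{equation}\label{eq:F}
|\langle\psi,\mathbb{F}\psi\rangle|\leq\sqrt{\mathcal{E}_{2}h}+6gh\;.
\end{equation}
\end{proposition}

Let us first deduce the lower bound. Suppose that $g\leq1/28$, and let $\psi\in\mathcal{F}^{(N)}$ be normalized. By Proposition \ref{prp:dec}, Corollary \ref{cor:kin} and (\ref{eq:F}),
\begin{equation}\label{eq:lower}
\langle\psi,\mathcal{H}_{N}\psi\rangle-\EHF\geq(1-14g)h-2\sqrt{\mathcal{E}_{2}h}\geq-\frac{\mathcal{E}_{2}}{1-14g}\geq(1+28g)\,\Ctwo\;.
\end{equation}
This is the first inequality in (\ref{eq:main}).

To prove Proposition \ref{prp:F} we use a general property of cubic operators, of the kind appearing in \cite{Bell,Er,Has,Chr}.

\begin{lemma}\label{lem:cubic}
Let $A$ be a finite linear combination of monomials $c_{j}c_{m}c_{n}$, and let $A_{j}=\{c_{j}^{*},A\}$. Then
\begin{equation}
AA^{*}\leq\|A^{*}\Omega\|^{2}+\sum_{j}|A_{j}|^{2}\;.
\end{equation}
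\end{lemma}

\begin{proof}
Write $A=\frac16\sum t_{jmn}c_{j}c_{m}c_{n}$ with $t$ totally antisymmetric, so that $A_{j}=\frac12\sum_{m,n}t_{jmn}c_{m}c_{n}$. We normal order
\[
AA^{*}=\frac{1}{36}\sum t_{jmn}\overline{t_{j'm'n'}}\;c_{j}c_{m}c_{n}c_{n'}^{*}c_{m'}^{*}c_{j'}^{*}
\]
by Wick's theorem. There are $6$, $18$, $9$ and $1$ ways to make $3$, $2$, $1$ and $0$ contractions, respectively. By antisymmetry, all terms with the same number of contractions are equal, so we may contract the innermost operators. Moving the remaining $r$ annihilation operators past the remaining $r$ creation operators gives the sign $(-1)^{r}$. Thus
\[
AA^{*}=\frac16\sum_{j,m,n}|t_{jmn}|^{2}-\frac12\sum_{j,m}\Big|\sum_{n}t_{jmn}c_{n}\Big|^{2}+\sum_{j}|A_{j}|^{2}-|A|^{2}\;.
\]
Taking the expectation in $\Omega$ identifies the constant as $\|A^{*}\Omega\|^{2}$. It remains to drop the two negative terms.
\end{proof}

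\begin{proof}[Proof of Proposition \ref{prp:F}]
Let $T_{i}=[c_{i}^{*},\mathbb{T}]$ and $T_{ij}=\{c_{j}^{*},T_{i}\}$. For a monomial $M=c_{i_{1}}c_{i_{2}}c_{i_{3}}c_{i_{4}}$ we have
\begin{equation}\label{eq:delete}
[c_{i}^{*},M]=\sum_{\alpha=1}^{4}(-1)^{\alpha-1}\delta_{i,i_{\alpha}}M^{(\alpha)}\;,
\end{equation}
where $M^{(\alpha)}$ is $M$ with its $\alpha$-th factor deleted. Hence $\sum_{i}e(i)c_{i}[c_{i}^{*},M]=\sum_{\alpha}e(i_{\alpha})M$. This factor cancels the denominator in (\ref{eq:T}), so that
\[
\mathbb{F}=\sum_{i}e(i)c_{i}T_{i}=-\sum_{i}e(i)T_{i}c_{i}\;.
\]
Moreover, $T_{i}^{*}\Omega=-c_{i}\phi$, which gives $\sum_{i}e(i)\|T_{i}^{*}\Omega\|^{2}=\mathcal{E}_{2}$. By Cauchy-Schwarz and Lemma \ref{lem:cubic},
\begin{equation}\label{eq:CS}
|\langle\psi,\mathbb{F}\psi\rangle|^{2}\leq h\sum_{i}e(i)\|T_{i}^{*}\psi\|^{2}\leq h\Big(\mathcal{E}_{2}+\sum_{i,j}e(i)\|T_{ij}\psi\|^{2}\Big)\;.
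\end{equation}

We now estimate the last sum. Let $(i_{1},i_{2},i_{3},i_{4})=(k,k+p,l,l-p)$, and let $M^{(\alpha\beta)}$ be the corresponding monomial with the factors in positions $\alpha\neq\beta$ deleted. Applying $\{c_{j}^{*},\cdot\}$ to (\ref{eq:delete}), we find
\[
T_{ij}=\frac{1}{2N}\sum_{p\neq0}\hat v(p)\sum_{\alpha\neq\beta}\pm T_{ij}^{p\alpha\beta}\;,\qquad
T_{ij}^{p\alpha\beta}=\sum_{k\in L_{p},\;l\in L_{-p}}\frac{\delta_{i,i_{\alpha}}\delta_{j,i_{\beta}}M^{(\alpha\beta)}}{E(k,p)+E(l,-p)}\;,
\]
with signs depending only on $\alpha,\beta$. We claim that, for all $p,\alpha,\beta$,
\begin{equation}\label{eq:claim}
\sum_{i,j}e(i)\|T_{ij}^{p\alpha\beta}\psi\|^{2}\leq\kappa Nh\cdot\kappa N\;.
\end{equation}
By the symmetry $(p,k,l)\leftrightarrow(-p,l,k)$, we may assume that $\alpha\in\{1,2\}$. Then $i$ determines $k$, and $e(i)\leq E(k,p)$.

If $\beta\in\{1,2\}$, the contributing pairs $(i,j)$ are labelled by $k\in L_{p}$, and $M^{(\alpha\beta)}=c_{l}c_{l-p}$. The left-hand side of (\ref{eq:claim}) is then at most
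\[
\sum_{k\in L_{p}}\frac{1}{E(k,p)}\Big(\sum_{l\in L_{-p}}\|c_{l}c_{l-p}\psi\|\Big)^{2}\;.
\]
If $\beta\in\{3,4\}$, the contributing pairs $(i,j)$ are labelled by $(k,l)$, and $T_{ij}^{p\alpha\beta}$ consists of a single monomial. Its last factor is $c_{l'}$, where $l'=l-p$ for $\beta=3$ and $l'=l$ for $\beta=4$. The left-hand side of (\ref{eq:claim}) is then at most
\[
\sum_{k\in L_{p}}\frac{1}{E(k,p)}\sum_{l\in L_{-p}}\|c_{l'}\psi\|^{2}\leq\sum_{k\in L_{p}}\frac{1}{E(k,p)}\,\langle\psi,\mathcal{N}\psi\rangle\;.
\]
In both cases, (\ref{eq:claim}) follows from (\ref{eq:lattice}) and (\ref{eq:kin}).

There are twelve pairs $(\alpha,\beta)$, so the triangle inequality gives
\[
\Big(\sum_{i,j}e(i)\|T_{ij}\psi\|^{2}\Big)^{1/2}\leq\frac{12}{2N}\|\hat v\|_{1}\,\kappa N\sqrt h=6g\sqrt h\;.
\]
Together with (\ref{eq:CS}), this proves (\ref{eq:F}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: upper bound}

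\begin{proposition}\label{prp:upper}
If $g\leq1/4$, then $\mathcal{C}_{N}\leq(1-5g)\,\Ctwo$.
\end{proposition}

\begin{proof}
Following \cite{HPR}, we use the trial state $\psi=\Omega-\phi\in\mathcal{F}^{(N)}$. By (\ref{eq:phi}), $\|\psi\|^{2}=1+\|\phi\|^{2}\leq1+g^{2}$. The operators $\Hz$ and $\mathbb{Q}$ annihilate $\Omega$, the operator $\mathbb{F}$ lowers $\mathcal{N}$ by four, and $\langle\Omega,\mathbb{F}\phi\rangle=\langle\Hz\phi,\phi\rangle=\mathcal{E}_{2}$. Hence Proposition \ref{prp:dec} gives
\[
\langle\psi,(\mathcal{H}_{N}-\EHF)\psi\rangle=-\mathcal{E}_{2}+\langle\phi,\mathbb{Q}\phi\rangle\;.
\]
By (\ref{eq:D}), $D_{p}$ is the second quantization, with respect to the $c_{k}$, of an operator of norm at most one. Since $\mathcal{N}\phi=4\phi$, we get $\|D_{p}\phi\|^{2}\leq16\|\phi\|^{2}=4\langle\phi,\mathcal{N}\phi\rangle$. The vectors $D_{p}\phi$ and $B_{p}\phi$ lie in different eigenspaces of $\mathcal{N}$. Therefore, by (\ref{eq:kin}),
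\[
\|(D_{p}+2B_{p})\phi\|^{2}\leq4\langle\phi,\mathcal{N}\phi\rangle+4\|B_{p}\phi\|^{2}\leq8\kappa N\mathcal{E}_{2}\;,
\]
and so $\langle\phi,\mathbb{Q}\phi\rangle\leq4g\mathcal{E}_{2}$. By the variational principle,
\[
\mathcal{C}_{N}\leq-\frac{1-4g}{1+g^{2}}\,\mathcal{E}_{2}\leq-(1-5g)\,\mathcal{E}_{2}\;.\qedhere
\]
\end{proof}

Proposition \ref{prp:upper} and (\ref{eq:lower}) prove Theorem \ref{thm:main}, with $C=28\kappa$ and $v_{0}=1/(28\kappa)$.

\appendix

\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}

The first bound in (\ref{eq:lattice}) follows from (\ref{eq:gap}) and (\ref{eq:epsN}). For the second, we divide all momenta by $2\pi$. Let $p\in\mathbb{Z}^{3}\setminus\{0\}$, $P=|p|$, and
\[
L=\{k\in\mathbb{Z}^{3}:\ |k|\leq R<|k+p|\}\;,\qquad\lambda(k)=|k+p|^{2}-|k|^{2}=2k\cdot p+P^{2}\;.
\]
We shall prove that
\begin{equation}\label{eq:lune}
\sum_{k\in L}\frac{1}{\lambda(k)}\leq68\pi(R+2)\;.
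\end{equation}
The sum in (\ref{eq:lattice}) is $(2\pi\eps)^{-2}$ times this one. It is then bounded by $C(\eps^{-3}+\eps^{-2})\leq CN$, as required.

By the symmetries of the lattice, we may assume that $p_{1}=d:=\max_{j}|p_{j}|$. Note that $d\leq P\leq\sqrt3\,d$.

\medskip
\noindent\underline{Lattice points in a slab.} For $s\in\mathbb{R}$ and $\varrho\geq0$, let
\[
G(s)=\big|\{k\in\mathbb{Z}^{3}:\ |k|\leq R,\ s<k\cdot p\leq s+d\}\big|\;,\qquad
S_{\varrho}(s)=\frac{\pi d}{P}\Big(\varrho^{2}-\frac{s^{2}}{P^{2}}\Big)_{+}\;.
\]
We claim that
\begin{equation}\label{eq:gauss}
G(s)=S_{R}(s)+r(s)\;,\qquad|r(s)|\leq r_{0}:=8\pi(R+2)\;.
\end{equation}
For each $m\in\mathbb{Z}^{2}$, exactly one lattice point $k(m)=(k_{1},m)$ lies in the slab $s<k\cdot p\leq s+d$. Thus $G(s)$ is the area of the union $U$ of the squares $m+[0,1)^{2}$ with $|k(m)|\leq R$.

For $y\in\mathbb{R}^{2}$, let $x(y)=(x_{1},y)$ be the point with $x(y)\cdot p=s$. The set $\{y:|x(y)|\leq\varrho\}$ is the projection of a planar section of a ball, and its area is $S_{\varrho}(s)$. If $y\in m+[0,1)^{2}$, then $d|x_{1}-k_{1}|\leq d+|p_{2}|+|p_{3}|\leq3d$, so that $|x(y)-k(m)|\leq4$. Consequently,
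\[
\{y:|x(y)|\leq R-4\}\subset U\subset\{y:|x(y)|\leq R+4\}\;.
\]
This gives $S_{(R-4)_{+}}(s)\leq G(s)\leq S_{R+4}(s)$, and (\ref{eq:gauss}) follows. Note also that $r$ has compact support.

\medskip
\noindent\underline{Pairs in a slab.} For $u\geq0$, let $n(u)$ be the number of $k\in L$ with $u<\lambda(k)\leq u+2d$. With $s=(u-P^{2})/2$, this condition on $\lambda(k)$ reads $s<k\cdot p\leq s+d$. In this slab, $|k+p|\leq R$ implies $|k|\leq R$. Hence
\[
n(u)=G(s)-G(s+P^{2})\;.
\]
Since $(s+P^{2})^{2}-s^{2}=P^{2}u$, the difference $S_{R}(s)-S_{R}(s+P^{2})$ is at most $\pi du/P$. It is nonpositive if $|s|>RP$. Setting $\tilde r(u)=r((u-P^{2})/2)$, we obtain
\begin{equation}\label{eq:n}
n(u)\leq\frac{\pi d}{P}\,u\,\chi\big(|u-P^{2}|\leq2RP\big)+\tilde r(u)-\tilde r(u+2P^{2})\;.
\end{equation}

\medskip
\noindent\underline{Conclusion.} On $L$, the function $\lambda$ takes positive integer values. So the points with $\lambda(k)\leq2d$ contribute at most $n(0)\leq2r_{0}$ to (\ref{eq:lune}). Let $w(u)=\chi(u\geq0)/(u+2d)$. For $\lambda>2d$ we have $1/\lambda\leq d^{-1}\int_{\lambda-2d}^{\lambda}w(u)\,du$, and therefore
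\[
\sum_{k\in L}\frac{1}{\lambda(k)}\leq2r_{0}+\frac1d\int_{0}^{\infty}n(u)w(u)\,du\;.
\]
Since $uw(u)\leq1$, the first term in (\ref{eq:n}) contributes at most $4\pi R$. In the remainders we move the translation onto $w$, which is decreasing on $[0,\infty)$:
\[
\frac1d\int_{\mathbb{R}}\tilde r(u)\big(w(u)-w(u-2P^{2})\big)\,du\leq\frac{2r_{0}}{d}\int_{0}^{2P^{2}}w(u)\,du\leq\frac{2r_{0}P^{2}}{d^{2}}\leq6r_{0}\;.
\]
The total is at most $4\pi R+8r_{0}$, which proves (\ref{eq:lune}).\qed

\section{Explicit computations}\label{app:comp}

Here we check (\ref{eq:phi}). For $k\in L_{p}$ and $l\in L_{-p}$, let $\xi_{pkl}=(c_{k}c_{k+p}c_{l}c_{l-p})^{*}\Omega$. This vector satisfies $\Hz\xi_{pkl}=(E(k,p)+E(l,-p))\xi_{pkl}$, and
\[
\langle\xi_{pkl},\xi_{qk'l'}\rangle=(\delta_{kk'}\delta_{ll'}-\delta_{kl'}\delta_{lk'})(\delta_{k+p,k'+q}\delta_{l-p,l'-q}-\delta_{k+p,l'-q}\delta_{l-p,k'+q})\;.
\]
For fixed $(p,k,l)$, each of the four products on the right selects exactly one admissible triple $(q,k',l')$, which has the same energy as $(p,k,l)$. The two positive products give $q=\pm p$, and the two negative ones give $q=\pm(p+k-l)$. Since $\hat v$ is even, we find, for $\sigma=0,1$,
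\[
\langle\phi,\Hz^{\sigma}\phi\rangle=\frac{1}{2N^{2}}\sum_{p}\sum_{k\in L_{p},\;l\in L_{-p}}\frac{\hat v(p)^{2}-\hat v(p)\hat v(p+k-l)}{\big(E(k,p)+E(l,-p)\big)^{2-\sigma}}\;.
\]
For $\sigma=1$ this is $-\Ctwo$. For $\sigma=0$, we drop the negative term and bound the denominator from below by $E(k,p)E(l,-p)$. Lemma \ref{lem:lattice} then gives $\|\phi\|^{2}\leq\frac12\kappa^{2}\sum_{p}\hat v(p)^{2}\leq g^{2}$.

\begin{thebibliography}{99}

\bibitem{Bell} J. S. Bell. On a conjecture of C. N. Yang. \emph{Phys. Lett.} {\bf 2}, 116 (1962).

\bibitem{BLPS} N. Benedikter, S. Lill, M. Porta and B. Schlein. Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit. arXiv:2610.25262.

\bibitem{BNPSS1} N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer. Optimal upper bound for the correlation energy of a Fermi gas in the mean-field regime. \emph{Commun. Math. Phys.} {\bf 374}, 2097--2150 (2020).

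\bibitem{BNPSS2} N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer. Correlation energy of a weakly interacting Fermi gas. \emph{Invent. Math.} {\bf 225}, 885--979 (2021).

\bibitem{BPSS} N. Benedikter, M. Porta, B. Schlein and R. Seiringer. Correlation energy of a weakly interacting Fermi gas with large interaction potential. \emph{Arch. Ration. Mech. Anal.} {\bf 247} (2023). arXiv:2106.13185.

\bibitem{BP} D. Bohm and D. Pines. A collective description of electron interactions: III. \emph{Phys. Rev.} {\bf 92}, 609--625 (1953).

\bibitem{Chr} M. R. Christiansen. Hilbert-Schmidt estimates for fermionic 2-body operators. arXiv:2305.00834.

\bibitem{CHN1} M. R. Christiansen, C. Hainzl and P. T. Nam. The random phase approximation for interacting Fermi gases in the mean-field regime. \emph{Forum Math. Pi} {\bf 11} (2023). arXiv:2106.11161.

\bibitem{CHN2} M. R. Christiansen, C. Hainzl and P. T. Nam. The Gell-Mann--Brueckner formula for the correlation energy of the electron gas: a rigorous upper bound in the mean-field regime. \emph{Commun. Math. Phys.} {\bf 401}, 1469--1529 (2023).

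\bibitem{CHN3} M. R. Christiansen, C. Hainzl and P. T. Nam. The correlation energy of the electron gas in the mean-field regime. arXiv:2405.01386.

\bibitem{Er} R. M. Erdahl. Representability. \emph{Int. J. Quantum Chem.} {\bf 13}, 697--718 (1978).

\bibitem{GB} M. Gell-Mann and K. A. Brueckner. Correlation energy of an electron gas at high density. \emph{Phys. Rev.} {\bf 106}, 364--368 (1957).

\bibitem{GHNS} E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer. The Huang--Yang conjecture for the low-density Fermi gas. arXiv:2505.22340.

\bibitem{GS} G. M. Graf and J. P. Solovej. A correlation estimate with applications to quantum systems with Coulomb interactions. \emph{Rev. Math. Phys.} {\bf 6}, 977--997 (1994).

\bibitem{HPR} C. Hainzl, M. Porta and F. Rexze. On the correlation energy of interacting fermionic systems in the mean-field regime. \emph{Commun. Math. Phys.} {\bf 374}, 485--524 (2020). arXiv:1806.11411.

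\bibitem{Has} M. B. Hastings. Perturbation theory and the sum of squares. arXiv:2205.12325.

\bibitem{HB} D. R. Heath-Brown. Lattice points in the sphere. In \emph{Number Theory in Progress}, Vol. 2, 883--892, de Gruyter (1999).

\bibitem{Hux} M. N. Huxley. Exponential sums and lattice points III. \emph{Proc. London Math. Soc.} {\bf 87}, 591--609 (2003).

\bibitem{Macke} W. Macke. \"Uber die Wechselwirkungen im Fermi-Gas. \emph{Z. Naturforsch. A} {\bf 5}, 192--208 (1950).

\end{thebibliography}

\end{document}
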